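\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mb}{\overline{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Inert top cells of Poincar\'{e} Duality complexes]
{Inert top cells of Poincar\'{e} Duality complexes in a sharp range of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

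\begin{abstract}
Let $M$ be an $(m-1)$-connected $n$-dimensional Poincar\'{e} Duality complex, $m\geq 2$, whose rational cohomology is not generated by one element. The attaching map for the top cell is shown to be inert at the primes $p\geq (n-2m+3)/2$, and this bound cannot be lowered in general. The homology may have arbitrary torsion, except that a condition on one Hurewicz map is imposed when $4\mid n$ and $M$ is rationally $(n/2-1)$-connected.
\end{abstract}

\maketitle

\section{Introduction}

Attaching a cell to a space usually creates homotopy classes as well as killing them. The top cell of a Poincar\'{e} Duality complex often behaves better. Let $M$ be an $(m-1)$-connected Poincar\'{e} Duality complex of dimension $n$, where $m\geq 2$, and let
\[S^{n-1}\xrightarrow{\ f\ }\Mb\xrightarrow{\ j\ }M\]
be the cofibration that attaches the top cell. The map $f$ is \emph{inert} if $\Omega j$ has a right homotopy inverse. Halperin and Lemaire~\cite{HL} proved that $f$ is rationally inert unless $H^{*}(M;\Q)$ is \emph{monogenic}, that is, generated as an algebra by one element. This raises the question of which primes have to be inverted for their theorem to hold.

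Beben and Theriault~\cite{BT} showed that no primes need be inverted if $n=2m+1$, or if $n=2m$ and $m\notin\{2,4,8\}$. They also identified the homotopy fibre of $j$ whenever $f$ is inert. Theriault~\cite{T} proved that $f$ is inert if $S^{m}$ is a retract of $M$, and Huang~\cite{Hu} transported inertness along maps and fibrations. For manifolds, the weaker statement that $\Omega j$ is onto in mod-$p$ homology at large primes goes back to F\'{e}lix and Tanr\'{e}~\cite{FT}. The closest work to ours is that of Basu, Chenery, Huang, Stanton and Theriault~\cite[Theorem 1.1]{BCHST}, which assumes that $H_{m}(M;\Z)$ is infinite. For $m$ odd, a case due to~\cite{T}, it gives inertness at the primes $p>(n-m+3)/2$. For $m$ even it needs further conditions on torsion and cup products, and the bound on $p$ grows with the Betti numbers.

In Theorem~\ref{main} we prove that if $H^{*}(M;\Q)$ is not monogenic, then $f$ is inert after localizing at the set of primes satisfying
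\begin{equation}\label{range}
   2p\geq n-2m+3,
\end{equation}
with one proviso. If $n=2k$ with $k$ even and $M$ is rationally $(k-1)$-connected, we omit the primes that divide every spherical class in $H_{k}(M;\Z)/\mathrm{torsion}$. These are among the torsion primes of $H_{*}(M;\Z)$, and we do not know whether they really have to be omitted. There is no other hypothesis on homology or cup products. In particular, the Halperin--Lemaire theorem holds for \emph{every} simply-connected Poincar\'{e} Duality complex after inverting an explicit finite set of primes. When $n\leq 2m+1$ all primes satisfy~(\ref{range}), so this extends the theorem of Beben and Theriault to all dimensions. The inequality is sharp: Section~\ref{sec:sharp} gives torsion-free counterexamples with $2p=n-2m+2$ for every prime $p$, including one with $m=2$.

The method is to map the homotopy fibre of $j$ into a suspension of $\Omega M_{+}$ and then retract back. Section~\ref{sec:criterion} shows that this can be done given a section of a certain fibration over $\Mb$ and a map to the loops on an odd sphere. The section is constructed in Section~\ref{sec:duality}, where duality moves the obstructions to the boundary of the top cell. The map comes from Theorem~\ref{double}, which may be of independent interest: if $X$ is a simply-connected finite complex, then at large primes $\Sigma^{2}\Omega X$ is a wedge of spheres and Moore spaces. Sections~\ref{sec:I} and~\ref{sec:II} contain the applications, which include an integral extension of Theriault's criterion in Theorem~\ref{retract}.

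\section{Sections and the homotopy fibre of the skeletal inclusion}
\label{sec:criterion}

The purpose of this section is to prove the inertness criterion in Theorem~\ref{criterion}. We begin with conventions.

Throughout, $M$ is as in the introduction and $n\geq 2m$. By duality, $H_{i}(M;\Z)=0$ for $n-m<i<n$ and $H_{n-m}(M;\Z)$ is free. So $\Mb$ may be taken to be a finite complex whose cells, apart from the basepoint, lie in dimensions $m,\ldots,n-m$.

Let $\cP$ be a nonempty set of primes with least element $q$, and let $\Lambda$ be the integers localized at $\cP$. Until Section~\ref{sec:sharp}, spaces and spectra are localized at $\cP$, and homology has coefficients in $\Lambda$ unless stated otherwise. Cells, skeleta and dimensions refer to the spaces before localization. A map is \emph{$r$-connected} if its homotopy fibres are $(r-1)$-connected, and a spectrum is \emph{$r$-connective} if its homotopy groups vanish below degree $r$.

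Let $d\geq 3$ be odd. A class $\xi\in H^{d-1}(Z)$ \emph{lifts to $\Omega S^{d}$} if the map representing it lifts through the fundamental class $\Omega S^{d}\to K(\Lambda,d-1)$.

\begin{lemma}\label{localglobal}
Let $Z$ be a connected complex of finite type. A class $\xi\in H^{d-1}(Z)$ lifts to $\Omega S^{d}$ provided that, for every $p\in\cP$, its restriction to each skeleton lifts $p$-locally.
\end{lemma}

\begin{proof}
As $d$ is odd, the fibre of $\Omega S^{d}\to K(\Lambda,d-1)$ has finite homotopy groups. The fibration is therefore the fibre product of its fibrewise localizations, and a lift is the same as a $p$-local lift for each $p\in\cP$. Over a skeleton there are only finitely many vertical homotopy classes of lifts. A tower of nonempty finite sets has nonempty inverse limit, so lifts on the skeleta can be chosen compatibly.
\end{proof}

Write $G=\Omega M$ and consider the homotopy fibration sequence
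\[\Omega\Mb\xrightarrow{\ \Omega j\ }G\xrightarrow{\ \partial\ }F\longrightarrow\Mb\xrightarrow{\ j\ }M.\]
The map $f$ is inert if and only if $\partial$ is null homotopic. The space $F$ is $(n-2)$-connected, and the top cell gives a lift $\iota\colon S^{n-1}\to F$ of $f$. The contractible path space of $M$ is obtained from $F$ by attaching $G\times D^{n}$ along $G\times S^{n-1}$. Hence, with any coefficient ring, $\widetilde{H}_{*}(F)$ is the free left $H_{*}(G)$-module on the Hurewicz image of $\iota$, which we also call $\iota$.

All constructions are homotopy invariant ones, so a $G$-space $Z$ is the same as a fibration over $M$ with fibre $Z$, and a $G$-spectrum means a parametrized spectrum over $M$. For a space $X$ over $M$, write $\Gamma(X;Z)$ for the space or spectrum of sections over $X$. The top cell trivializes the pullback of the fibration along $f$, so restriction gives a map
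\[b\colon\pi_{0}\Gamma(\Mb;Z)\longrightarrow[S^{n-1},Z].\]
For $a\geq 1$ let $Y_{a}=G_{+}\wedge S^{a}$, with $G$ acting on the left, and identify $\widetilde{H}_{*+a}(Y_{a})$ with $H_{*}(G)$.

\begin{definition}
The \emph{boundary class} of $\sigma\in\Gamma(\Mb;Y_{a})$ is the Hurewicz image of $b(\sigma)$ in $\widetilde{H}_{n-1}(Y_{a})=H_{n-1-a}(G)$.
\end{definition}

Such a section is a lift of $j$ through the pinch map $M\vee S^{a}\to M$. It plays the part that a co-action plays in~\cite{T}.

\begin{lemma}\label{cmap}
Suppose that $Y_{a}$ has a section over $\Mb$ with boundary class $w$. Then there are maps $c\colon F\to Y_{a}$ and $\mu\colon Y_{n-1}\to Y_{a}$ such that $c\circ\partial$ is null homotopic and, with any coefficient ring, $c_{*}(y\iota)=yw$ and $\mu_{*}(y)=yw$ for all $y\in H_{*}(G)$.
\end{lemma}

\begin{proof}
Since $F\to\Mb$ is the principal $G$-fibration induced by $j$, a section is the same as a $G$-map $c\colon F\to Y_{a}$, and its image under $b$ is $c\circ\iota$. The composite $c\circ\partial$ is the orbit map of a point of $Y_{a}$. A path from that point to the fixed basepoint gives a null homotopy. Let $\mu$ be the equivariant extension of a pointed map homotopic to $c\circ\iota$. Both formulas follow from equivariance.
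\end{proof}

\begin{theorem}\label{criterion}
Let $d$ be odd with $3\leq d<n$, and put $a=n-d$. Let $w\in H_{d-1}(G)$ and $\xi\in H^{d-1}(G)$ satisfy $\langle\xi,w\rangle=1$. Suppose that:
\begin{itemize}
 \item[(i)] $w$ is primitive over $\Q$ and over $\F_{p}$ for every $p\in\cP$;
 \item[(ii)] $Y_{a}$ has a section over $\Mb$ with boundary class $w$;
 \item[(iii)] either $\xi$ lifts to $\Omega S^{d}$, or $a\geq 3$ and $(\Omega j)^{*}\xi$ lifts to $\Omega S^{d}$.
\end{itemize}
Then $f$ is inert.
\end{theorem}

\begin{proof}
First suppose that $\xi$ lifts to $\pi\colon G\to\Omega S^{d}$. Write $H_{*}(\Omega S^{d})=\Lambda[x]$. As $w$ is rationally primitive and of even degree, $\langle\xi^{i},w^{i}\rangle=i!$. The $i^{th}$ power of the fundamental class takes the same value on $x^{i}$. Since $\Lambda[x]$ is torsion-free,
\begin{equation}\label{powers}
   \pi_{*}(w^{i})=x^{i}\quad\mbox{for all }i\geq 0.
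\end{equation}
Take $c$ and $\mu$ from Lemma~\ref{cmap}, and let $\rho$ be the composite
\[\rho\colon G_{+}\wedge S^{a}\xrightarrow{(1,\pi)\wedge 1}G_{+}\wedge\Omega S^{d}\wedge S^{a}\simeq\bigvee_{i\geq 1}Y_{a+i(d-1)}\longrightarrow Y_{a+d-1}=Y_{n-1}.\]
The equivalence is the James splitting. On the $i^{th}$ summand, the last map is $(-1)^{i-1}$ times a composite of $i-1$ suspensions of $\mu$.

Fix $p\in\cP$ and let $R=H_{*}(G;\F_{p})$, with coproduct $y\mapsto\sum y'\otimes y''$. Define a linear map $g\colon\F_{p}[x]\to R$ by $g(1)=0$ and $g(x^{i})=(-1)^{i-1}w^{i-1}$ for $i\geq 1$. By construction,
\[\rho_{*}(y)=\sum y'\,g(\pi_{*}y'').\]
So $\rho\circ c$ induces the degree-preserving endomorphism $\theta(y)=\rho_{*}(yw)$ of $R$. Let $R_{s}$ be the span of the elements $yw^{k}$ with $|y|\leq s$ and $k\geq 0$. If $|y|=s$ then, as $w$ is primitive,
\[\theta(yw^{k})=\sum_{i=0}^{k+1}\binom{k+1}{i}\sum y'w^{k+1-i}\,g(\pi_{*}(y''w^{i})).\]
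Since $g$ takes values in the polynomials in $w$, the terms with $|y'|<s$ lie in $R_{s-1}$. By~(\ref{powers}), the remaining terms add up to
\[\sum_{i=1}^{k+1}(-1)^{i-1}\binom{k+1}{i}\,yw^{k}=yw^{k}.\]
Thus $\theta-1$ maps $R_{s}$ into $R_{s-1}$. It is therefore nilpotent in each degree, and $\theta$ is an isomorphism. This holds for all $p\in\cP$, and $F$ and $Y_{n-1}$ are simply-connected and of finite type over $\Lambda$, so $\rho\circ c$ is a homotopy equivalence. As $c\circ\partial$ is null homotopic, so is $\partial$.

Now suppose that $a\geq 3$ and $(\Omega j)^{*}\xi$ lifts. We show by induction on $t$ that $\partial$ is null homotopic on the skeleton $G^{(t)}$. This is clear for $t=n-2$. If it holds for $t$, then $G^{(t)}\to G$ lifts to $\Omega\Mb$, so the restriction of $\xi$ lifts to a map $\pi\colon G^{(t)}\to\Omega S^{d}$. The formula above then defines $\rho$ on $G^{(t)}_{+}\wedge S^{a}$.

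Let $F_{t}$ be the homotopy pullback of $c$ and the $(t+a)$-connected map $G^{(t)}_{+}\wedge S^{a}\to Y_{a}$, and let $c_{t}\colon F_{t}\to G^{(t)}_{+}\wedge S^{a}$ be the projection. The null homotopy of $c\circ\partial$ gives a lift $\partial_{t}\colon G\to F_{t}$ of $\partial$ with $c_{t}\circ\partial_{t}$ null homotopic. The homology of $G^{(t)}$ agrees with that of $G$ below degree $t$, and the homology of $F_{t}$ agrees with that of $F$ below degree $t+a$. So the calculation above shows that $\rho\circ c_{t}$ is an isomorphism in mod-$p$ homology below degree $t+a$, for each $p\in\cP$. Its homotopy fibre is therefore $(t+a-2)$-connected. The map $\partial_{t}$ lifts to this fibre and $t+1\leq t+a-2$, so $\partial$ is null homotopic on $G^{(t+1)}$.

The induction shows that $\xi$ lifts to $\Omega S^{d}$ on every skeleton. By Lemma~\ref{localglobal} it lifts on $G$, and the first case applies.
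\end{proof}

\section{Poincar\'{e} Duality and the existence of sections}
\label{sec:duality}

This section produces the sections required by hypothesis (ii) of Theorem~\ref{criterion}. They are found stably and then desuspended. We use three standard facts.
\begin{itemize}
 \item If $E$ is $r$-connective, then the fibre of $E\to H\Lambda\wedge E$ is $(r+2q-3)$-connective.
 \item If $Z$ is $(r-1)$-connected, then $Z\to QZ=\Omega^{\infty}\Sigma^{\infty}Z$ is $(2r-1)$-connected.
 \item Sections over a complex of dimension at most $r$ lift through a fibrewise $r$-connected map.
\end{itemize}

We also use the Goodwillie tower of the identity~\cite{G,J,AM}. A simply-connected pointed space $Z$ is naturally the homotopy limit of a tower $\{T_{s}Z\}_{s\geq 1}$ with $T_{1}Z=QZ$. For $s\geq 2$ there are natural fibration sequences
\begin{equation}\label{tower}
   T_{s}Z\longrightarrow T_{s-1}Z\xrightarrow{\ \delta\ }\Omega^{\infty}\Sigma D_{s}Z,\qquad D_{s}Z=(\cL_{s}\wedge Z^{\wedge s})_{h\Sigma_{s}},
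\end{equation}
where the underlying spectrum of $\cL_{s}$ is a finite wedge of copies of $S^{1-s}$. Put $D_{1}Z=\Sigma^{\infty}Z$. The properties we need are as follows.
\begin{itemize}
 \item[(T1)] If $Z$ is $r$-connected, then $D_{s}Z$ is $(sr+1)$-connective.
 \item[(T2)] If $s<q$ then $s!$ is invertible, so $D_{s}Z$ is a natural retract of $\cL_{s}\wedge Z^{\wedge s}$. In particular, a self-map of $Z$ that is stably multiplication by an integer $\ell$ acts on $D_{s}Z$ by $\ell^{s}$.
 \item[(T3)] If $a$ is odd, then $D_{s}S^{a}$ is contractible for $1<s<q$, so $T_{q-1}S^{a}\simeq QS^{a}$.
\end{itemize}
By naturality, all of this applies fibrewise.

The next lemma is a form of the fact that the dualizing spectrum of $G$ is a sphere~\cite{K}.

\begin{lemma}\label{duality}
Let $E$ be a bounded below spectrum. Then
\[b\colon\pi_{0}\Gamma(\Mb;G_{+}\wedge E)\longrightarrow\pi_{n-1}(G_{+}\wedge E)\]
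is injective, and its image is a complement to the summand $\pi_{n-1}(E)$ given by the unit of $G$.
\end{lemma}

\begin{proof}
There is a fibration sequence of spectra
\[\Sigma^{-n}G_{+}\wedge E\longrightarrow\Gamma(M;G_{+}\wedge E)\longrightarrow\Gamma(\Mb;G_{+}\wedge E)\]
whose connecting map induces $b$. So it suffices to show that the left map restricts to an equivalence on $\Sigma^{-n}E$. As $M$ is finite, $\Gamma(M;G_{+}\wedge E)\simeq\Gamma(M;\Sigma^{\infty}G_{+})\wedge E$, and $\Gamma(M;\Sigma^{\infty}G_{+})$ is bounded below. By Whitehead's Theorem we may therefore take $E=H\Lambda$. In that case, cap product with the fundamental class identifies the spectral sequence
\[H^{s}(M;H_{t}(G))\Longrightarrow\pi_{t-s}\Gamma(M;G_{+}\wedge H\Lambda)\]
with the homology Serre spectral sequence of the path fibration over $M$, shifted by $n$. Only $H^{n}(M;H_{0}(G))=\Lambda$ survives, and this is the image of $\pi_{-n}(\Sigma^{-n}H\Lambda)$.
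\end{proof}

Spherical classes up to the middle dimension can be treated at all primes.

\begin{lemma}\label{lowsection}
Let $2\leq k\leq n/2$ and let $u\in H_{k-1}(G)$ be spherical. Then $Y_{n-k}$ has a section over $\Mb$ with boundary class $u$, and $Y_{n-2k+1}$ has one with boundary class $u^{2}$.
\end{lemma}

\begin{proof}
The class $u$ is the Hurewicz image of an element of $\pi_{n-1}(\Sigma^{\infty}Y_{n-k})$. By Lemma~\ref{duality}, this element lies in the image of $b$ after adding a class from $\pi_{n-1}(\Sigma^{\infty}S^{n-k})$, which does not change its Hurewicz image. The resulting section of $QY_{n-k}$ lifts to $Y_{n-k}$, since $2(n-k)-1\geq\dim\Mb$. Next, $u$ is also the Hurewicz image of a map $S^{n-k}\to Y_{n-2k+1}$. Its equivariant extension $Y_{n-k}\to Y_{n-2k+1}$ induces right multiplication by $u$, and composing with it gives the second section.
\end{proof}

\begin{proposition}\label{highsection}
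Suppose that $n\leq 2m+2q-3$. Let $3\leq a\leq n-2$, and suppose that $a\geq m$ or that $a$ is odd. Then every $w\in H_{n-1-a}(G)$ is the boundary class of a section of $Y_{a}$ over $\Mb$.
\end{proposition}

\begin{proof}
Write $Y=Y_{a}$, and note that $\dim\Mb\leq m+2q-3$. By Lemma~\ref{duality} with $E=\Sigma^{a}H\Lambda$, there is a section $\sigma_{0}$ of $H\Lambda\wedge Y$ over $\Mb$ with $b(\sigma_{0})=w$. It suffices to lift $\sigma_{0}$ to $Y$.

First, we lift to a section $\sigma_{1}$ of $QY$. If $a\geq m$, this is possible because $\Sigma^{\infty}Y\to H\Lambda\wedge Y$ is $(m+2q-3)$-connected. If $a<m$, let $E$ be the fibre of the equivariant projection $\Sigma^{\infty}Y\to\Sigma^{\infty}S^{a}$. Since $H^{a}(\Mb)=0$, the section $\sigma_{0}$ lifts to $H\Lambda\wedge E$. It then lifts to $E$, which is $(a+m-1)$-connective. So in this case we obtain $\sigma_{1}$ with the extra property that its image $\Mb\to QS^{a}$ is null homotopic.

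Second, suppose that we have lifted to a section $\sigma_{s-1}$ of $T_{s-1}Y$, where $2\leq s<q$. The obstruction to lifting further is $\delta\sigma_{s-1}\in\pi_{0}\Gamma(\Mb;\Sigma D_{s}Y)$. Shearing identifies the diagonal $G$-space $Y^{\wedge s}$ with $G_{+}\wedge(G^{s-1}_{+}\wedge S^{as})$, where $G$ acts on the first factor only. So by (T2) and Lemma~\ref{duality}, the obstruction is detected by
\[b(\delta\sigma_{s-1})=\delta_{*}b(\sigma_{s-1}),\qquad\mbox{where }\ \delta_{*}\colon\pi_{n-1}(T_{s-1}Y)\to\pi_{n-2}(D_{s}Y).\]
We claim that $\delta_{*}=0$. Localize at $p\in\cP$, let $\ell$ be a primitive root modulo $p$, and let $\psi$ be the self-map of $Y$ given by a map of degree $\ell$ on $S^{a}$. By (T2) and~(\ref{tower}), the operator $\prod_{i=1}^{s-1}(\psi_{*}-\ell^{i})$ annihilates $\pi_{n-1}(T_{s-1}Y)$. On $\pi_{n-2}(D_{s}Y)$ it acts by $\prod_{i=1}^{s-1}(\ell^{s}-\ell^{i})$, which is a unit as $s<p$. It commutes with $\delta_{*}$, so the claim follows. By induction we obtain a section $\sigma_{q-1}$ of $T_{q-1}Y$.

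Finally, we lift to $Y$. By (T1), the map $Y\to T_{q-1}Y$ is $(q(a-1)+1)$-connected. If $a\geq m$ this suffices, since
\[q(a-1)+1=(q-1)(a-1)+a\geq 2q-2+m.\]
If $a<m$ then $a$ is odd. By (T3) and the extra property of $\sigma_{1}$, the section $\sigma_{q-1}$ lifts to the homotopy pullback $Y'=T_{q-1}Y\times_{T_{q-1}S^{a}}S^{a}$. The fibre of $Y\to Y'$ is the limit of a tower whose layers are the infinite loop spaces of the fibres of $D_{s}Y\to D_{s}S^{a}$, for $s\geq q$. The fibre of $\Sigma^{\infty}Y^{\wedge s}\to\Sigma^{\infty}S^{as}$ is $(as+m-1)$-connective, so the $s^{th}$ layer has no homotopy below degree $s(a-1)+m\geq 2q+m$. This exceeds $\dim\Mb$, so the section lifts to $Y$.
\end{proof}

\section{The double suspension of a loop space}
\label{sec:double}

We next address hypothesis (iii) of Theorem~\ref{criterion}. In this section $p$ is an odd prime, $\cP=\{p\}$, and Poincar\'{e} Duality plays no part. The range of dimensions is the one familiar from tame homotopy theory~\cite{D}, but the conclusion holds in all degrees.

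\begin{theorem}\label{double}
Let $m\geq 2$ and let $X$ be a finite complex whose cells, apart from the basepoint, lie in dimensions $m,\ldots,m+2p-3$. Then $\Sigma^{2}\Omega X$ is $p$-locally homotopy equivalent to a wedge of spheres and Moore spaces.
\end{theorem}

\begin{proof}
We work with $\Omega X$-spaces and $\Omega X$-spectra, and write $H=H\Lambda$. Let $A_{i}$ be the Moore space with homology $H_{i}(\Omega X)$ in degree $i+1$, given the trivial action. It is a suspension of dimension at most $i+2$, and $A_{0}=S^{1}$.

Fix $t\geq 1$. Let $C=H\wedge\Omega X_{+}\wedge S^{2}$, and let $C_{i}$ be the equivariant Postnikov truncation of $C$ with homotopy groups in degrees $i+2,\ldots,t+2$. Thus $C_{i}=0$ for $i>t$. Since $X$ is simply-connected, the action on an Eilenberg--Mac\,Lane spectrum is trivial. So for $0\leq i\leq t$ there are equivariant cofibration sequences of $H$-modules
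\begin{equation}\label{kinv}
   H\wedge A_{i}\xrightarrow{\ k_{i}\ }C_{i+1}\longrightarrow C_{i}.
\end{equation}
The plan is to realize these by spaces.

Let $\ell$ be a primitive root modulo $p$. An \emph{$\ell$-space} is a pointed $\Omega X$-space $W$ with an equivariant self-map $\psi$ and an equivariant homotopy $\Sigma^{\infty}\psi\simeq\ell$. A map of $\ell$-spaces is an equivariant map $\kappa$ with a homotopy $\psi\kappa\simeq\kappa\psi$ whose stabilization is identified with the canonical homotopy $\ell\kappa\simeq\kappa\ell$. Formally, $\ell$-spaces form the pullback of the two functors $(W,\psi)\mapsto(\Sigma^{\infty}W,\Sigma^{\infty}\psi)$ and $E\mapsto(E,1\wedge\ell)$ into the $\infty$-category of $\Omega X$-spectra with a self-map. Both functors preserve colimits, so the cofibre of a map of $\ell$-spaces is an $\ell$-space. Make $A_{i}$ an $\ell$-space using a map of degree $\ell$ on a suspension coordinate.

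Put $W_{i}=\ast$ for $i>t$. By descending induction on $i$ we construct cofibrations of $\ell$-spaces
\[A_{i}\xrightarrow{\ \kappa_{i}\ }W_{i+1}\longrightarrow W_{i}\]
that give~(\ref{kinv}) on smashing with $H$. Note that $W_{i}$ is then $(i+1)$-connected. Let $r=i+m-1\geq i+1$. The map $\kappa_{i}$ will be obtained by lifting $k_{i}$ successively to $C_{r}$, to $\Sigma^{\infty}W_{r}$ and to $W_{r}$, and then composing with $W_{r}\to W_{i+1}$.

\smallskip\noindent\textit{Step 1: lifting to $C_{r}$.}
The function spectrum $\Hom(A_{i},C_{i+1}/C_{r})$ has homotopy only in degrees $1,\ldots,m-1$, and $X$ has no cohomology in those degrees. So $\pi_{0}\Gamma(X;\Hom(A_{i},C_{i+1}/C_{r}))=0$, and $k_{i}$ lifts to $C_{r}\simeq H\wedge W_{r}$. If $r>t$ we take $\kappa_{i}$ to be trivial, so assume that $r\leq t$.

\smallskip\noindent\textit{Step 2: lifting to $\Sigma^{\infty}W_{r}$.}
Let $I$ be the fibre of the unit map from the sphere spectrum to $H$; it is $(2p-3)$-connective. The obstruction lies in $\pi_{-1}\Gamma(X;\Hom(A_{i},I\wedge W_{r}))$. The corresponding group for $W_{r+1}$ is zero, because
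\[(r+3)+(2p-3)-\dim A_{i}-\dim X\geq 0.\]
So the obstruction is detected in the quotient $W_{r}/W_{r+1}=\Sigma A_{r}$, on which the action is trivial. There it is the obstruction to lifting a stable map $X_{+}\wedge A_{i}\to H\wedge\Sigma A_{r}$ to $\Sigma A_{r}$.

Now $X$ is stably a wedge of spheres and Moore spectra. Indeed, for $s\geq m$ we have $\dim X\leq s+2p-3$, so a class in $H^{s}(X;H_{s}(X))$ inducing the identity on $H_{s}(X)$ lifts to the corresponding Moore spectrum. As $p$ is odd, a smash product of Moore spectra is a wedge of Moore spectra, so $X_{+}\wedge A_{i}$ is also such a wedge. A summand can map nontrivially to $H\wedge\Sigma A_{r}$ only if its dimension is at most $r+3$, and then the map lifts for dimensional reasons. Hence the obstruction vanishes.

\smallskip\noindent\textit{Step 3: lifting to $W_{r}$.}
For a pointed $\Omega X$-space $Z$ with self-map $\psi$, let $\cM(Z)$ be the space of equivariant maps $\kappa\colon A_{i}\to Z$ equipped with a homotopy $\psi\kappa\simeq\kappa\psi$. This is the homotopy equalizer of two self-maps of $\Gamma(X;\Map_{*}(A_{i},Z))$, so $\cM$ preserves homotopy limits. The stable map from Step 2, with its canonical homotopy, is a point of $\cM(QW_{r})$. A lift of this point to $\cM(W_{r})$ is the required map of $\ell$-spaces. By~(\ref{tower}) a lift exists if $\cM(\Omega^{\infty}\Sigma D_{s}W_{r})$ is connected for every $s\geq 2$.

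That space is $\Omega^{\infty}E_{s}$, where $E_{s}$ is the fibre of the self-map $\psi_{*}-\ell$ of the spectrum $\Gamma(X;\Hom(A_{i},\Sigma D_{s}W_{r}))$. If $2\leq s<p$ then by (T2) this self-map acts on homotopy groups by the unit $\ell^{s}-\ell$, so $E_{s}$ is contractible. If $s\geq p$ then, as $W_{r}$ is $(i+m)$-connected, (T1) shows that $E_{s}$ has no homotopy below degree
\[p(i+m)+1-\dim A_{i}-(m+2p-3).\]
For $i=0$ this number is $(p-1)(m-2)+1$, and for $i\geq 1$ it is at least $(p-1)(i+m-2)$. It is positive in both cases, which completes the induction.

\smallskip
Forgetting the action, each $\kappa_{i}$ is null homotopic since $W_{i+1}$ is $(i+2)$-connected. So $W_{0}\simeq\bigvee_{i=0}^{t}\Sigma A_{i}$. Let $e\colon\Omega X_{+}\wedge S^{2}\to W_{0}$ be the equivariant extension of the inclusion of $\Sigma A_{0}=S^{2}$. An equivariant $H$-module map $C\to C_{0}$ is determined by an element of $\pi_{2}(C_{0})=\Lambda$, so $H\wedge e$ is a unit multiple of the truncation map. Hence $e$ is an isomorphism on homology through degree $t+2$ and is onto in all degrees, so it is $(t+3)$-connected. The inclusion of $\Sigma A_{t}$ therefore lifts through $e$, giving a map $\Sigma A_{t}\to\Sigma^{2}\Omega X$ that is an isomorphism on $H_{t+2}$. The wedge sum of these maps over all $t\geq 1$ is a homotopy equivalence.
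\end{proof}

\begin{corollary}\label{xilift}
If $X$ is as in Theorem~\ref{double} and $d\geq 3$ is odd, then every class in $H^{d-1}(\Omega X;\Z_{(p)})$ lifts to $\Omega S^{d}$.
\end{corollary}

\begin{proof}
Every class of degree $d+1$ in the cohomology of a wedge of spheres and Moore spaces is induced by a map to $S^{d+1}$. So the given class lifts to $\Omega^{2}S^{d+1}$. Compose with the projection in Serre's odd primary decomposition $\Omega^{2}S^{d+1}\simeq\Omega S^{d}\times\Omega^{2}S^{2d+1}$.
\end{proof}

\begin{remark}
Theorem~\ref{double} implies that, for a simply-connected finite complex $X$ and all large $p$, every reduced power of positive degree acts trivially on $H^{*}(\Omega X;\F_{p})$. This should be compared with Anick's theorem that $p^{th}$ powers vanish there~\cite{An2}, and with the decompositions of McGibbon and Wilkerson for rationally elliptic complexes~\cite{MW}.
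\end{remark}

\section{The top cell of a Poincar\'{e} Duality complex I}
\label{sec:I}

Here Theorem~\ref{criterion} is applied when $w$ is a spherical class or the square of one. The set $\cP$ is again arbitrary. In particular, the first result holds integrally.

\begin{theorem}\label{retract}
Suppose that there is a map $g\colon S^{k}\to M$, where $2\leq k\leq n/2$, such that $\Omega g$ has a left homotopy inverse. Then $f$ is inert.
\end{theorem}

\begin{proof}
Let $u\in H_{k-1}(G)$ be the Hurewicz image of the adjoint of $g$, and let $\pi\colon G\to\Omega S^{k}$ be the left inverse. If $k$ is odd, take $d=k$ and $w=u$, and let $\xi$ be the class induced by $\pi$. If $k$ is even, take $d=2k-1$ and $w=u^{2}$, which is primitive as $u$ is primitive of odd degree. In this case let $\xi$ be induced by the composite of $\pi$ with the James--Hopf map $\Omega S^{k}\to\Omega S^{2k-1}$, which is an isomorphism on $H_{2k-2}$. Lemma~\ref{lowsection} provides the section in both cases, so Theorem~\ref{criterion} applies.
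\end{proof}

When $k=m$ and $g$ itself has a left homotopy inverse, this is~\cite[Theorem 1.1]{T}. The next result will cover the complexes that Proposition~\ref{highsection} does not reach.

\begin{proposition}\label{middle}
Let $n=2k$ with $k$ even, and let $V=H_{k}(M)/\mathrm{torsion}$. Suppose that:
\begin{itemize}
 \item[(i)] $n\leq 2m+2q-3$ and $V$ has rank at least $2$;
 \item[(ii)] for every $p\in\cP$ the Hurewicz map $\pi_{k}(M)\to V/pV$ is nonzero.
\end{itemize}
Then $f$ is inert.
\end{proposition}

\begin{proof}
By (ii) and the theory of elementary divisors, the image of $\pi_{k}(M)$ contains a basis element $v$ of $V$. Let $u\in H_{k-1}(G)$ be the corresponding spherical class. Then $w=u^{2}$ is primitive, and it is a boundary class by Lemma~\ref{lowsection}. By Theorem~\ref{criterion}, it remains to find a map $G\to\Omega S^{2k-1}$ sending $w$ to a generator.

Let $B$ be a wedge of $k$-spheres with $H_{k}(B)=V$. The map $B\to K(V,k)$ is $\min(2k-1,k+2q-3)$-connected, and this number is at least $\dim\Mb$. So there is a map $\Mb\to B$ inducing the projection on $H_{k}$. Extend it to a degree one map $h\colon M\to M'=B\cup e^{n}$. The cup product form of $M'$ is that of $M$ modulo torsion, so it is unimodular. The Adams--Hilton model for $\Omega M'$ is thus the tensor algebra on $V$, placed in degree $k-1$, and one more generator whose boundary is a unimodular tensor $\omega\in V\otimes V$.

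We recall the standard calculation of its homology. Extend scalars to the algebraic closure of $\Q$ or of $\F_{p}$, where $p\in\cP$. As the rank is at least $2$, there is a functional $\phi\neq 0$ with $(\phi\otimes\phi)(\omega)=0$. Then $e_{2}=(\phi\otimes 1)(\omega)$ is a nonzero element of $\ker\phi$. Extend it to a basis $e_{2},e_{3},\ldots$ of $\ker\phi$, and choose $e_{1}$ with $\phi(e_{1})=1$. In the lexicographic order with $e_{1}$ largest, the leading monomial of $\omega$ is $e_{1}e_{2}$, which does not overlap itself. By Anick's criterion~\cite[\S\S 2--3]{An1}, this implies that the homology of the model is $T(V)/(\omega)$, with a basis given by the monomials not containing $e_{1}e_{2}$.

The Betti numbers are therefore independent of the field. So $H_{*}(\Omega M')$ is free over $\Lambda$, and it is a quotient of $H_{*}(\Omega B)=T(V)$. Since $\Sigma\Omega B$ is a wedge of spheres, the reduced homology of $\Sigma\Omega M'$ is free and spherical, so $\Sigma\Omega M'$ is a wedge of spheres as well.

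The class $(\Omega h)_{*}(w)$ is $v\otimes v\in(V\otimes V)/\Lambda\omega$. It is nonzero modulo every $p\in\cP$, because $v\otimes v$ has rank one modulo $p$ while $\omega$ has rank at least two. So it is a basis element of $H_{2k-2}(\Omega M')$. Hence some map $\Sigma\Omega M'\to S^{2k-1}$ has degree one on its suspension. Composing the adjoint with $\Omega h$ gives the required map.
\end{proof}

\section{The top cell of a Poincar\'{e} Duality complex II}
\label{sec:II}

We now prove the main result. Two lemmas are needed to locate the class $w$.

\begin{lemma}\label{rational}
Suppose that $n\geq 6$ and $H^{*}(M;\Q)$ is not monogenic. If $4\mid n$, suppose also that $M$ is not rationally $(n/2-1)$-connected. Then there is an odd $d\geq 3$ with $\pi_{d}(M)\otimes\Q\neq 0$ such that $a=n-d\geq 3$, and $a\geq m$ if $a$ is even.
\end{lemma}

\begin{proof}
Write $H^{i}=H^{i}(M;\Q)$. Let $d\leq\infty$ be the least odd degree of a generator in the minimal Sullivan model of $M$. The generators of degree less than $d$ are even, and they are cocycles by minimality. So in degrees less than $d$, the algebra $H^{*}$ agrees with a polynomial algebra on even generators.

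Suppose that $n$ is odd. Some $H^{i}$ with $0<i<n$ is nonzero, and by duality we may take $i$ to be odd. So $d\leq i\leq n-m$ and $a\geq m$. If $a=2$ then $i=n-2$, so $H^{2}\neq 0$, while $H^{4}\cong H^{n-4}=0$. This is impossible, as $H^{*}$ is polynomial through degree $n-3\geq 4$. So $a\geq 4$.

Suppose that $n$ is even. It suffices to rule out $d\geq n-1$. In that case, since $H^{n-1}=0$, the algebra $H^{*}$ is polynomial on even generators in all degrees less than $n$. Let $x\in H^{k}$ be a nonzero class of least positive degree. Then $k$ is even, and duality and the hypotheses give $k<n/2$. Multiplication by $x$ is injective on $H^{i}$ if $i+k<n$, and $H^{i}=0$ for $n-k<i<n$. So any nonzero class of degree between $0$ and $n$ can be multiplied by a power of $x$ into degree exactly $n-k$. It follows that $k\mid n$, that $n\geq 3k$, and that $H^{*}$ is concentrated in degrees divisible by $k$. The injections
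\[H^{k}\xrightarrow{\ x\ }H^{2k}\xrightarrow{\ x\ }\cdots\xrightarrow{\ x\ }H^{n-k}\]
are isomorphisms, since the two ends have the same dimension. In a polynomial algebra, $H^{2k}=xH^{k}$ forces $\dim H^{k}=1$. So $x$ generates $H^{*}$ below degree $n$, and by duality also in degree $n$, a contradiction.
\end{proof}

\begin{lemma}\label{primitive}
Suppose that $q\geq 3$, that $2\leq i\leq 2m+2q-7$, and that $\pi_{i}(G)\otimes\Q\neq 0$. Then there are $w\in H_{i}(G)$ and $\xi\in H^{i}(G)$ such that $\langle\xi,w\rangle=1$ and $w$ is primitive over $\Q$ and over $\F_{p}$ for every $p\in\cP$.
\end{lemma}

\begin{proof}
The rational Hurewicz map of $G$ is injective. So we can choose a rationally spherical $w'\in H_{i}(G)$ that is a basis element modulo torsion, and then $\xi$ with $\langle\xi,w'\rangle=1$. It suffices to show, for each $p\in\cP$, that adding a $p$-primary torsion class to $w'$ makes it primitive modulo $p$. Only finitely many of these corrections can be nonzero, and adding them all gives $w$. So localize at $p$.

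Suppose that $m\geq 3$. Then $i<p(m-1)$, since
\[p(m-1)-(2m+2p-7)=(p-2)(m-3)+1.\]
Let $[r]\colon G\to G$ be the $r^{th}$ power map, and consider the operator on homology
\[e=\sum_{s=1}^{p-1}\frac{(-1)^{s-1}}{s}\sum_{r=0}^{s}(-1)^{s-r}\binom{s}{r}[r]_{*}.\]
It commutes with change of coefficients. Over $\Q$ or $\F_{p}$ it is the truncated logarithm of the identity under convolution (the first Eulerian idempotent), and it fixes primitives. As $G$ is $(m-2)$-connected, a convolution product of $p$ maps that vanish on $H_{0}$ is zero through degree $i$. So in that range the truncated logarithm takes products of commuting elements to sums. The coproduct $\Delta$ is an algebra map, and it is the convolution product of $y\mapsto y\otimes 1$ and $y\mapsto 1\otimes y$. These two maps commute by cocommutativity, so
\[\Delta e(y)=e(y)\otimes 1+1\otimes e(y)\quad\mbox{for }|y|\leq i.\]
Thus $e(w')$ is primitive modulo $p$, and it agrees with $w'$ modulo torsion.

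Suppose that $m=2$, so that $i\leq 2p-3$. The universal cover $\widetilde{G}$ is a simply-connected loop space and $i<2p$, so the previous argument applies to $\widetilde{G}$. Rationally $w'$ comes from $\widetilde{G}$. It therefore suffices to show that $H_{i}(\widetilde{G})\to H_{i}(G)$ is split injective.

Write $\pi_{1}(G)$ as a sum of cyclic $\Z_{(p)}$-modules $C_{\alpha}$. If $C_{\alpha}$ is free, let $L_{\alpha}=S^{1}\to G$ represent a generator. If $C_{\alpha}$ is finite, let $L_{\alpha}$ be the $(2p-2)$-skeleton of $BC_{\alpha}$. By Holzsager's splitting~\cite{Ho}, $\Sigma BC_{\alpha}$ has a wedge summand whose reduced homology is $C_{\alpha}$ in degrees $2,2p,4p-2,\ldots$ and is zero otherwise. As $\dim\Sigma L_{\alpha}=2p-1$, the projection to this summand compresses into its bottom Moore space. That Moore space maps to $M$ realizing $C_{\alpha}\subseteq\pi_{2}(M)$. Taking adjoints gives a map $L_{\alpha}\to G$ inducing the inclusion of $C_{\alpha}$ on $\pi_{1}$. Multiplying these maps gives
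\[\Big(\prod_{\alpha}L_{\alpha}\Big)\times\widetilde{G}\longrightarrow G.\]
This is a homotopy pullback of the $(2p-2)$-connected map $\prod_{\alpha}L_{\alpha}\to B\pi_{1}(G)$. So it is an isomorphism on $H_{i}$, and the splitting follows.
\end{proof}

\begin{definition}\label{exceptional}
A prime $p$ is \emph{exceptional} for $M$ if $n=2k$ with $k$ even, $M$ is rationally $(k-1)$-connected, and the Hurewicz map $\pi_{k}(M)\to(H_{k}(M;\Z)/\mathrm{torsion})\otimes\F_{p}$ is zero.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be an $(m-1)$-connected Poincar\'{e} Duality complex of dimension $n$, where $m\geq 2$, and let $\cP$ be a nonempty set of primes. Suppose that:
\begin{itemize}
 \item[(i)] $H^{*}(M;\Q)$ is not monogenic;
 \item[(ii)] every $p\in\cP$ satisfies $2p\geq n-2m+3$ and is not exceptional for $M$.
\end{itemize}
Then, after localizing at $\cP$:
\begin{itemize}
 \item[(a)] the map $\Omega j$ has a right homotopy inverse $\tau\colon\Omega M\to\Omega\Mb$;
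 \item[(b)] with $\gamma\colon\Sigma\Omega M\to\Mb$ the adjoint of $\tau$, there is a homotopy fibration
 \[(\Sigma\Omega M\wedge S^{n-2})\vee S^{n-1}\xrightarrow{\ [\gamma,f]+f\ }\Mb\xrightarrow{\ j\ }M;\]
 \item[(c)] $\Omega\Mb\simeq\Omega M\times\Omega(\Sigma^{n-1}\Omega M\vee S^{n-1})$.
\end{itemize}
\end{theorem}

\begin{proof}
By (i), $n\geq 2m$. For part (a) there are three cases.

If $n=2k$ with $k$ even and $M$ is rationally $(k-1)$-connected, then $H_{k}(M)$ has rank at least $2$ by (i), and Proposition~\ref{middle} applies.

If not, and $n\leq 2m+1$, then either $n=2m$ with $m$ odd and $H_{m}(M)$ of rank at least $2$, or $n=2m+1$ with $H_{m}(M)$ of rank at least $1$. For these complexes $f$ is integrally inert by~\cite[Theorem 5.1, Examples 4.2 and 4.4]{BT}.

In the remaining case $n\geq 2m+2\geq 6$, so $q\geq 3$. Choose $d$ and $a=n-d\geq 3$ by Lemma~\ref{rational}. Then $d-1\leq n-4\leq 2m+2q-7$, so Lemma~\ref{primitive} gives classes $w$ and $\xi$ of degree $d-1$ satisfying hypothesis (i) of Theorem~\ref{criterion}. Hypothesis (ii) holds by Proposition~\ref{highsection}. For each $p\in\cP$, the cells of $\Mb$ lie in dimensions $m,\ldots,m+2p-3$. So $(\Omega j)^{*}\xi$ lifts to $\Omega S^{d}$ by Corollary~\ref{xilift} and Lemma~\ref{localglobal}, which gives hypothesis (iii). Hence $f$ is inert.

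Beben and Theriault proved that the fibration in part (b) exists whenever $\Omega j$ has a right homotopy inverse~\cite[Proposition 3.5]{BT}. By part (a) it splits after looping, giving part (c).
\end{proof}

\begin{remark}
Hypothesis (i) is necessary at every prime. If $M$ is a rational sphere, then $\Mb$ is rationally contractible. If $H^{*}(M;\Q)=\Q[x]/(x^{r+1})$ with $r\geq 2$, then $M$ has a rational homotopy class in degree $(r+1)|x|-1$ and $\Mb$ has none.
\end{remark}

\begin{remark}
Assume hypothesis (i). By the local Hurewicz Theorem, an exceptional prime occurs as torsion in $H_{i}(M;\Z)$ for some $i<n/2$, so there are only finitely many. There are none if $4\nmid n$, or if some Betti number in positive degree below $n/2$ is nonzero, or if $H_{m}(M;\Z)$ is infinite. In particular there are none under the hypotheses of~\cite[Theorem 1.1]{BCHST}. If $n<4m$, none of them satisfies~(\ref{range}), because the $p$-local Hurewicz map of $M$ is onto through degree $\min(2m-1,m+2p-3)$.

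At an exceptional prime satisfying~(\ref{range}), the question is left open. The first odd rational homotopy group of $M$ is then in degree $n-1$, so $a=1$ and Proposition~\ref{highsection} does not apply.
\end{remark}

\begin{example}
Let $M$ be $(m-1)$-connected of dimension $2m+2$ or $2m+3$, with arbitrary torsion. Then $n<4m$ and every odd prime satisfies~(\ref{range}). So $f$ is inert away from $2$ if and only if $H^{*}(M;\Q)$ is not monogenic. This covers all simply-connected closed manifolds of dimensions $6$ and $7$.
\end{example}

\section{Spherical fibrations and the sharpness of the bound}
\label{sec:sharp}

In this section we show that Theorem~\ref{main} fails when $n=2m+2p-2$, the first dimension excluded by~(\ref{range}). The prototype is $SU(3)$ at the prime $2$, which was observed in~\cite{BCHST} using a different argument. Write $P^{1}$ for the first reduced power, meaning $Sq^{2}$ if $p=2$.

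\begin{proposition}\label{noninert}
Let $m\geq 3$ be odd and let $S^{m}\to N\to S^{m+2p-2}$ be a homotopy fibration such that $P^{1}$ is nonzero on $H^{m}(N;\F_{p})$. Then the attaching map for the top cell of $N$ is not inert at $p$.
\end{proposition}

\begin{proof}
Take homology with coefficients in $\F_{p}$. Since $\overline{N}=S^{m}\cup e^{m+2p-2}$, the Adams--Hilton model gives $H_{*}(\Omega\overline{N})=T(u,v)$, where $u$ and $v$ have the even degrees $m-1$ and $m+2p-3$. The dual $D$ of $P^{1}$ is a derivation; for $p=2$ this uses the fact that the homology is even. We have $Du=0$ as $u$ is spherical. Since $D$ commutes with the homology suspension, $Dv=u$ after rescaling.

Let $R=H_{*}(\Omega N)$. The multiplicative Serre spectral sequence of the looped fibration collapses to the commutative algebra $\F_{p}[v]\otimes\F_{p}[u]$. So in $R$ the commutator $[v,u]$ lies in $u\F_{p}[u]$, and the derivation $\ad(v)$ preserves $u\F_{p}[u]$. In characteristic $p$,
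\[D(v^{p})=\sum_{i=0}^{p-1}v^{i}uv^{p-1-i}=\ad(v)^{p-1}(u).\]
In $R$ this therefore equals $\beta u^{r}$ for some $\beta\in\F_{p}$, where for degree reasons we may take $r\geq 2$. The class $z=v^{p}-\beta u^{r-1}v\in R$ then satisfies $Dz=0$, and it maps to $v^{p}$ in $H_{*}(\Omega S^{m+2p-2})=\F_{p}[v]$.

A right homotopy inverse of $\Omega\overline{N}\to\Omega N$ would carry $z$ to a class $z'\in T(u,v)$ with the same two properties. So $z'$ is $v^{p}$ plus a combination of monomials containing $u$. As $D$ raises the number of letters $u$ by one, the part of $Dz'$ with exactly one $u$ is $\sum_{i}v^{i}uv^{p-1-i}$. This is nonzero in $T(u,v)$, contradicting $Dz'=0$.
\end{proof}

\begin{example}
Let $p$ and $m\geq 3$ be odd, and let $\alpha_{1}\in\pi_{m+2p-3}(S^{m})$ be the class of order $p$ detected by $P^{1}$. As $S^{m}$ is an $H$-space at $p$, the Whitehead product of $\alpha_{1}$ with the identity is zero. So there is a map $S^{m+2p-3}\times S^{m}\to S^{m}$ of type $(\alpha_{1},1)$. Using it as a clutching map gives a fibration as in Proposition~\ref{noninert}. The total space is a torsion-free $(m-1)$-connected Poincar\'{e} Duality complex of dimension $2m+2p-2$. Its rational cohomology has two generators, but its top cell is not inert at $p$. For $p=2$ and $m=3$ the same holds for $SU(3)$.
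\end{example}

The bound is also sharp when only simple connectivity is assumed.

\begin{proposition}
For every prime $p$ there is a simply-connected closed manifold $M$ of dimension $2p+2$, with torsion-free homology and second Betti number $2$, for which $f$ is not inert at $p$.
\end{proposition}

\begin{proof}
It suffices to find such a manifold $M$ together with a principal $T^{2}$-bundle $N\to M$, where $N$ is as in Proposition~\ref{noninert} with $m=3$. To see this, we argue as in~\cite{Hu}. Let $N'$ be the restriction of the bundle to $\Mb$. If $\Omega j$ has a right homotopy inverse at $p$, then so does its pullback $\Omega N'\to\Omega N$. But $\dim N'<\dim N$, so $N'\to N$ factors through $\overline{N}$, contradicting Proposition~\ref{noninert}.

For $p=2$ take $SU(3)\to SU(3)/T^{2}$. For $p$ odd, choose an integer $\lambda$ that is a quadratic non-residue modulo $p$, and is congruent to $1$ modulo $8$ and modulo each odd prime less than $p$. Let $x$ generate $H^{2}(\CP^{\infty};\Z)$, and let $c\in H^{4}(BS^{3};\Z)$ restrict to $x^{2}$.

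We claim that there is a map $\varphi\colon\CP^{p}\to BS^{3}$ with $\varphi^{*}c=\lambda x^{2}$. The fibre of $c\colon BS^{3}\to K(\Z,4)$ has finite homotopy groups, so this lifting problem may be solved after completing at each prime $r$ separately. If $r\geq p$ there is no obstruction, as the first $r$-torsion in $\pi_{*}(BS^{3})$ is in degree $2r+1$. If $r<p$ then $\lambda$ is an $r$-adic square, and the map can be taken to factor through the $r$-completion of $\CP^{\infty}$. This proves the claim.

Let $E\to\CP^{p}$ be the principal $S^{3}$-bundle classified by $\varphi$. Let $M=E/S^{1}$, which is an $S^{2}$-bundle over $\CP^{p}$ and so has the stated homology. Let $N$ be the pullback of $E$ along the Hopf map $h\colon S^{2p+1}\to\CP^{p}$. Then $N$ is a principal $T^{2}$-bundle over $M$, and an $S^{3}$-bundle over $S^{2p+1}$ classified by $\varphi\circ h$.

If $\varphi\circ h$ were trivial at $p$, then $\varphi$ would extend $p$-locally to $\CP^{p+1}$. Pulling back the relation $P^{1}c=2c^{(p+1)/2}$ would give $\lambda\equiv\lambda^{(p+1)/2}\pmod{p}$, contradicting Euler's criterion. So the $p$-component of $\varphi\circ h$ in $\pi_{2p+1}(BS^{3})\cong\pi_{2p}(S^{3})$ is a nonzero multiple of $\alpha_{1}$. Hence $P^{1}$ is nonzero on $H^{3}(N;\F_{p})$, as required.
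\end{proof}

\begin{thebibliography}{BCHST}

\bibitem[An1]{An1} D.J. Anick, Non-commutative graded algebras and their Hilbert series, \emph{J. Algebra} \textbf{78} (1982), 120--140.

\bibitem[An2]{An2} D.J. Anick, Hopf algebras up to homotopy, \emph{J. Amer. Math. Soc.} \textbf{2} (1989), 417--453.

\bibitem[AM]{AM} G. Arone and M. Mahowald, The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres, \emph{Invent. Math.} \textbf{135} (1999), 743--788.

\bibitem[BCHST]{BCHST} S. Basu, S. Chenery, R. Huang, L. Stanton and S. Theriault, Local inertness of Poincar\'{e} duality complexes, arXiv:2608.17563.

\bibitem[BT]{BT} P. Beben and S. Theriault, Homotopy groups of highly connected Poincar\'{e} Duality complexes, \emph{Doc. Math.} \textbf{27} (2022), 183--211.

\bibitem[D]{D} W.G. Dwyer, Tame homotopy theory, \emph{Topology} \textbf{18} (1979), 321--338.

\bibitem[FT]{FT} Y. F\'{e}lix and D. Tanr\'{e}, Sur l'homologie de l'espace des lacets d'une vari\'{e}t\'{e} compacte, \emph{Ann. Sci. \'{E}cole Norm. Sup.} \textbf{25} (1992), 617--627.

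\bibitem[G]{G} T.G. Goodwillie, Calculus III: Taylor series, \emph{Geom. Topol.} \textbf{7} (2003), 645--711.

\bibitem[HL]{HL} S. Halperin and J.-M. Lemaire, Suites inertes dans les alg\`{e}bres de Lie gradu\'{e}es, \emph{Math. Scand.} \textbf{61} (1987), 39--67.

\bibitem[Ho]{Ho} R. Holzsager, Stable splitting of $K(G,1)$, \emph{Proc. Amer. Math. Soc.} \textbf{31} (1972), 305--306.

\bibitem[Hu]{Hu} R. Huang, Comparison techniques on inert top cell attachments, arXiv:2408.10716.

\bibitem[J]{J} B. Johnson, The derivatives of homotopy theory, \emph{Trans. Amer. Math. Soc.} \textbf{347} (1995), 1295--1321.

\bibitem[K]{K} J.R. Klein, The dualizing spectrum of a topological group, \emph{Math. Ann.} \textbf{319} (2001), 421--456.

\bibitem[MW]{MW} C.A. McGibbon and C.W. Wilkerson, Loop spaces of finite complexes at large primes, \emph{Proc. Amer. Math. Soc.} \textbf{96} (1986), 698--702.

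\bibitem[T]{T} S. Theriault, Top cell attachment for a Poincar\'{e} Duality complex, arXiv:2402.13775.

\end{thebibliography}

\end{document}
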